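# On the exponent of lower central verbal subgroups in varieties of Engel type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ be a prime-power and $G$ a finite group in which every $\gamma_k$-value has order dividing $m$. We show that a product of $d$ such values has order at most $Cd^{\alpha}$, where $C$ and $\alpha$ depend only on $k$ and $m$. If $G$ has $d$ generators, the exponent of $\gamma_k(G)$ satisfies a bound of the same form. Both statements hold for arbitrary $m$ if every product of $896$ $\gamma_k$-values has order dividing $m$ (Theorem A). We deduce polynomial bounds in the Engel type varieties of Shumyatsky, Tortora and Tota (Theorem B). Finally, any bound of this kind for the second derived word would give, for commutators, a bound independent of $d$ (Theorem C).

## 1. Introduction

Zelmanov's solution of the Restricted Burnside Problem [12, 13] led to the study of groups in which only the values of a word are assumed to have bounded order. Shumyatsky [9] proved that a residually finite group whose commutators have order dividing a prime-power has locally finite derived subgroup. Without residual finiteness the derived subgroup need not be periodic [1].

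Shumyatsky, Tortora and Tota [11] used results of this kind to produce varieties defined by Engel conditions. Write $\gamma_k=[x_1,\dots,x_k]$, with $k\ge2$, and consider the following two situations.

- **(I)** The integer $m$ is a prime-power and $w=\gamma_k^m$.
- **(II)** The integer $m$ is arbitrary and $w=v^m$, where $v$ is the product of $896$ copies of $\gamma_k$ in disjoint sets of variables.

In either case let $\mathcal V$ be the class of groups $G$ in which all $w$-values are $n$-Engel and $\gamma_k(G)$ has an ascending normal series with locally soluble or locally finite quotients. By [11, Theorems B, C and Section 5], $\mathcal V$ is a variety. Moreover, for $G\in\mathcal V$ the subgroup $w(G)$ is locally nilpotent and $\gamma_k(G)/w(G)$ is locally finite.

These results leave open how large the orders of elements of $\gamma_k(G)/w(G)$ can be. The basic question is the following.

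**Problem.** Let $G$ be a finite group in which every $\gamma_k$-value has order dividing $m$. Is the exponent of $\gamma_k(G)$ bounded in terms of $k$ and $m$?

Such a bound is known when the hypothesis is imposed on all nilpotent subgroups generated by values [10]; see also [2]. Under (I) or (II), the earlier arguments known to us bound the order of a product of $d$ values by the order of the subgroup that these values generate. This uses Zelmanov's theorem with $d$ generators. The bound so obtained is at least as large as the order of the largest finite $d$-generator group of exponent $m$.

**We do not solve the Problem.** Our result is a partial one with a short proof: the dependence on $d$ is at most polynomial.

**Theorem A.** *Let $w$ be as in (I) or (II). There are numbers $D,C,\alpha$, depending only on $k$ and $m$, such that every finite group $G$ satisfying $w\equiv1$ has the following properties.*

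1. *If $g_1,\dots,g_d\in G$ have orders dividing $Q$, then the order of $g_1\cdots g_d$ divides $Q\,D^{\lceil\log_2d\rceil}$.*
2. *Every product of $d$ $\gamma_k$-values has order at most $Cd^\alpha$.*
3. *If $G$ is generated by $d$ elements, then $\gamma_k(G)$ has exponent at most $Cd^\alpha$.*

*Assertions 2 and 3 also hold for residually finite groups.*

**Theorem B.** *Let $G\in\mathcal V$ and let $g$ be a product of $d$ $\gamma_k$-values in $G$. Then $g^r$ lies in the Hirsch–Plotkin radical of $G$ for some positive integer $r\le Cd^\alpha$. The constants depend only on $k$ and $m$, and not on $n$.*

The last theorem explains why we treat only the words $\gamma_k$. Put $\delta_2=[[x_1,x_2],[x_3,x_4]]$.

**Theorem C.** *Let $q$ be a power of a prime $p$. Suppose that $H''$ has exponent dividing $e$ for every finite $2$-generator $p$-group $H$ satisfying $\delta_2^q\equiv1$. Then $G'$ has exponent dividing $qe$ for every finite $p$-group $G$ satisfying $[x,y]^q\equiv1$.*

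The proof of Theorem A applies Zelmanov's theorem only to a number of generators that depends on $k$ alone. The idea of controlling an exponent through $2$-generator subgroups is used by Mann [5] to bound the exponent of $G'$ in terms of that of $G/Z(G)$. We also use the theorem of Nikolov and Segal on commutator width [7], and hence the classification of finite simple groups.

## 2. Proof of Theorem A

The set of $\gamma_k$-values in a group is invariant under conjugation and contains $1$. It is closed under inversion, since $[a,b]^{-1}=[a^b,b^{-1}]$. It is also commutator-closed, since
$$[x_1,\dots,x_k,y]=[[x_1,x_2],x_3,\dots,x_k,y].$$

We need two results from [11], namely Proposition 3.3 and Lemma 4.1, which we state for finite groups. The second goes back to Shumyatsky, with a correction by Khukhro and Shumyatsky; see [11, Section 4]. As usual, $\delta_k$ denotes the $k$th derived word.

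**Proposition 2.1.** *Let $K$ be a finite group generated by $s$ elements $a_1,\dots,a_s$.*

(a) *Suppose that $m$ is a prime-power, that $K$ satisfies a nontrivial identity $f\equiv1$, and that the $a_i$ lie in a normal commutator-closed set of elements of order dividing $m$. Then $|K|$ is bounded in terms of $s,m,f$.*

(b) *Suppose that every product of $896$ $\delta_k$-values in $K$ has order dividing $m$. Suppose also that all elements $a_i$, $[a_i,x]$ and $[a_i,x,y]$, with $x,y\in K$, have order dividing $m$. Then $|K|$ is bounded in terms of $s,m,k$.*

The following theorem is proved in [7].

**Proposition 2.2.** *There is an absolute constant $\beta$, which we take to be a positive integer, with the following property. If $N$ is a normal subgroup of a finite $d$-generator group $G$, then every element of $[N,G]$ is a product of $\beta d^3$ commutators $[u,g]$ with $u\in N$ and $g\in G$.*

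**Lemma 2.3.** *In a finite $d$-generator group $G$, every element of $\gamma_k(G)$ is a product of $(\beta d^3)^{k-1}$ $\gamma_k$-values.*

*Proof.* We use induction on $k$, the case $k=1$ being trivial. By Proposition 2.2, an element of $\gamma_k(G)$ is a product of $\beta d^3$ commutators $[u,g]$ with $u\in\gamma_{k-1}(G)$. Write $u=u_1\cdots u_t$, where the $u_i$ are $\gamma_{k-1}$-values and $t=(\beta d^3)^{k-2}$. Then $[u,g]$ is a product of $t$ conjugates of the $\gamma_k$-values $[u_i,g]$. ∎

**Lemma 2.4.** *There is $e=e(k,m)$ such that $\gamma_k(H)$ has exponent dividing $e$ for every finite $2$-generator group $H$ satisfying $w\equiv1$.*

*Proof.* Put $s=(8\beta)^{k-1}$. By Lemma 2.3, any element of $\gamma_k(H)$ lies in a subgroup $K$ generated by $\gamma_k$-values $a_1,\dots,a_s$ of $H$.

In case (I), the $\gamma_k$-values of $H$ that lie in $K$ form a normal commutator-closed subset of $K$. So Proposition 2.1(a) applies, with $f=\gamma_k^m$.

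In case (II), every product of at most $896$ $\gamma_k$-values of $H$ has order dividing $m$. Every $\delta_k$-value is a $\gamma_k$-value [11, Lemma 3.8]. The elements $[a_i,x]$ and $[a_i,x,y]$ are $\gamma_k$-values too. So Proposition 2.1(b) applies.

In both cases $|K|\le R$ for some integer $R=R(k,m)$, and we take $e=R!$. ∎

The next lemma is standard. What matters is that the bound is linear in $Q$.

**Lemma 2.5.** *Let $N$ be a nilpotent group of class at most $c\ge1$, generated by elements of order dividing $Q$. Then the exponent of $N$ divides $Q\,(c!)^{2c}$.*

*Proof.* Put $M=c!$. The Hall–Petrescu formula [3, III.9] states that
$$x_1^r\cdots x_t^r=(x_1\cdots x_t)^r\prod_{j=2}^r c_j^{\binom rj},\qquad c_j\in\gamma_j(\langle x_1,\dots,x_t\rangle).$$
For $j\le c$ and any positive integer $E$, the number
$$\binom{EM}{j}=\frac{EM}{j}\binom{EM-1}{j-1}$$
is divisible by $E$. Taking $r=EM$, we obtain the following fact.

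$(*)$ *If $S\le N$ is generated by elements of order dividing $E$, and $S'$ has exponent dividing $E$, then $S$ has exponent dividing $EM$.*

We prove by downward induction on $i$ that $\gamma_i(N)$ has exponent dividing $QM^{2(c+1-i)}$. This is clear for $i=c+1$. Let $i\le c$ and put $E=QM^{2(c-i)}$, so that $\gamma_{i+1}(N)$ has exponent dividing $E$.

If $i=1$, we apply $(*)$ to $N$. Suppose that $i\ge2$. Then $\gamma_i(N)$ is generated by conjugates of elements $[x,u]$, where $x$ is one of the given generators and $u\in\gamma_{i-1}(N)$. The subgroup
$$S=\langle x,x^u\rangle=\langle x,[x,u]\rangle$$
is generated by elements of order dividing $Q$, and $S'\le\gamma_{i+1}(N)$. By $(*)$, the order of $[x,u]$ divides $EM$.

Since $\gamma_i(N)'\le\gamma_{i+1}(N)$, a second application of $(*)$ shows that $\gamma_i(N)$ has exponent dividing $EM^2$. ∎

The main step requires no finiteness assumption.

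**Proposition 2.6.** *Let $G$ be a group such that $\gamma_k(H)$ has exponent dividing $e$ for every $2$-generator subgroup $H$. Put $D=e\,((k-1)!)^{2(k-1)}$. If $g_1,\dots,g_d\in G$ have orders dividing $Q$, then the order of $g_1\cdots g_d$ divides $QD^{\lceil\log_2d\rceil}$.*

*Proof.* First let $g,h\in G$ have orders dividing an integer $T$, and put $H=\langle g,h\rangle$. Lemma 2.5, applied to $H/\gamma_k(H)$, gives
$$(gh)^{T((k-1)!)^{2(k-1)}}\in\gamma_k(H).$$
Hence the order of $gh$ divides $TD$.

In the general case we append trivial factors so that $d=2^j$, and use induction on $j$. The case $j=0$ is clear. For $j\ge1$, the elements
$$g=g_1\cdots g_{d/2},\qquad h=g_{d/2+1}\cdots g_d$$
have orders dividing $QD^{j-1}$. By the first paragraph, the order of $gh$ divides $QD^j$. ∎

**Proof of Theorem A.** Assertion 1 follows from Lemma 2.4 and Proposition 2.6.

Every $\gamma_k$-value has order dividing $m$. Therefore the order of a product of $d$ values divides
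$$r(d)=mD^{\lceil\log_2d\rceil},$$
and $r(d)\le mD\,d^{\log_2D}$. This proves assertion 2.

If $G$ is generated by $d$ elements, Lemma 2.3 shows that the exponent of $\gamma_k(G)$ divides $r\big((\beta d^3)^{k-1}\big)$. Thus assertions 2 and 3 both hold with
$$C=mD\,\beta^{(k-1)\log_2D},\qquad \alpha=3(k-1)\log_2D.$$

These divisibility statements do not depend on the finite group. For a residually finite group they hold in every finite quotient, and hence in the group itself. ∎

## 3. Proof of Theorem B

Let $G\in\mathcal V$ and put $\bar G=G/w(G)$. Then $\bar G$ satisfies $w\equiv1$. By [11, Section 5], the subgroup $\gamma_k(\bar G)$ is locally finite.

Write $g=a_1\cdots a_d$, where the $a_i$ are $\gamma_k$-values. Their images $\bar a_i$ have orders dividing $m$ and generate a finite subgroup $K$ of $\bar G$. The $\bar a_i$ need not be $\gamma_k$-values in $K$, but assertion 1 of Theorem A applies to arbitrary elements. It gives $\bar g^{\,r(d)}=1$, that is, $g^{r(d)}\in w(G)$.

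The subgroup $w(G)$ is normal and locally nilpotent [11, Section 5], so it lies in the Hirsch–Plotkin radical of $G$. Finally, $r(d)\le Cd^\alpha$, and $r(d)$ does not involve $n$. ∎

## 4. Proof of Theorem C

We use the two-generator embedding of B. H. Neumann and H. Neumann [6].

Let $G=\langle g_1,\dots,g_d\rangle$ be a finite $p$-group satisfying $[x,y]^q\equiv1$. Choose a power $N$ of $p$ with $N>2^{d+1}$. Let $W=G\wr\langle t\rangle$, where $t$ has order $N$, and identify the base group $B$ with the group of functions $\mathbb Z/N\mathbb Z\to G$. Since $W'\le B$, every $\delta_2$-value of $W$ is a commutator of two elements of $B$. Hence $W$ satisfies $\delta_2^q\equiv1$.

Let $a\in B$ take the value $g_i$ at $2^i$ for $1\le i\le d$, and the value $1$ elsewhere. Put $H=\langle a,t\rangle$. For each $i$, some conjugate $a_i$ of $a$ by a power of $t$ takes the value $g_i$ at $0$ and is supported in
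$$\{2^l-2^i:1\le l\le d\}.$$

For $i\ne j$ these sets meet only in $0$. Indeed, by the choice of $N$, a congruence $2^l-2^i\equiv2^{l'}-2^j\pmod N$ gives the equality $2^l+2^j=2^{l'}+2^i$. This forces $l=i$ and $l'=j$.

It follows that $[a_i,a_j]$ takes the value $[g_i,g_j]$ at $0$ and is trivial elsewhere. Conjugation by $a_l$ acts on the coordinate $0$ as conjugation by $g_l$. Therefore $H'$ contains the copy of $G'$ in that coordinate, and $H''$ contains a copy of $G''$.

By hypothesis, $G''$ has exponent dividing $e$. The abelian group $G'/G''$ is generated by elements of order dividing $q$. Thus $G'$ has exponent dividing $qe$. ∎

## 5. Concluding remarks

The proof of Theorem A gives a reformulation of the Problem. Fix $w$ as in (I) or (II).

*The exponents of the subgroups $\gamma_k(G)$, for finite groups $G$ satisfying $w\equiv1$, are bounded if and only if there are integers $s$ and $Q$ such that, in every such $G$, each element of $\gamma_k(G)$ is a product of $s$ elements of $G$ of order dividing $Q$.*

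Necessity is trivial, and sufficiency is assertion 1 of Theorem A. The $s$ factors need not be $\gamma_k$-values.

Proposition 2.6 also applies to groups that are not residually finite. For $k=2$ it gives the following.

*If the derived subgroup of every $2$-generator subgroup of $G$ has exponent dividing $e$, then $G'$ is periodic, and a product of $d$ commutators has order dividing $e^{\lceil\log_2d\rceil+1}$.*

By [1], it is not enough here to bound the orders of single commutators.

Two recent theorems concern related questions. Peng and Yang [8] proved that periodic profinite groups have finite exponent. Ren and Yue [4] proved that the variety of locally finite groups of a given exponent is finitely based. We have not been able to use either of them to remove the dependence on $d$ from Theorem A. We know no example in which the exponent really grows with $d$.
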